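\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\title{Distinct color sets in triangle-free graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Give each vertex of an \(n\)-vertex graph \(G\) a list of \(m\ge n\) colors,
with no color common to two nonadjacent vertices, and count the sets that
occur as images of proper colorings. Yue recently proved that, when \(G\) is
triangle-free with matching number \(\nu\), the least possible count is
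\[
 \binom m2^{\nu}m^{n-2\nu},
\]
and that only lists built from a maximum matching attain it. This settled
conjectures of Gravier, Maffray, and Mohar and of Wu and Zhang. We give a
short elementary proof of both assertions, by an induction that deletes the
vertices of a single nonbacktracking random walk. The proof needs neither
electrical networks nor fractional matchings, and it also covers every list
size \(m\ge5\), however large \(n\) is.
\end{abstract}

\section{Introduction}

Graphs are finite and simple; multigraphs may have loops and parallel edges.
Let \(G=(V,E)\) be a graph with \(n\) vertices, and let \(\nu(G)\) be its
matching number. A list assignment \(L\) gives each vertex \(v\) a finite set
\(L(v)\) of colors. It is \emph{admissible} if distinct nonadjacent vertices
have disjoint lists. We write \(\mathcal L_m(G)\) for the family of admissible
assignments in which all lists have size \(m\).

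For admissible \(L\), the proper \(L\)-colorings are exactly the injective maps
\(\varphi\) with \(\varphi(v)\in L(v)\) for all \(v\in V\). The image of such a
map is a \emph{color set}. Let \(N_L\) be the number of color sets, and put
\[
 f'(G,m)=\min_{L\in\mathcal L_m(G)}N_L .
\]
This quantity comes from a question about choosability. Let \(f(G)\) be the
least \(k\) for which the join of \(G\) with an independent set of size \(k\) is
not \(n\)-choosable. The parameter \(f\) is due to Dantas, Gravier, and
Maffray~\cite{DGM}, and Gravier, Maffray, and Mohar~\cite[Lemma~1]{GMM} showed
that \(f(G)=f'(G,n)\). Our account of this early work follows Yue~\cite{Yue}.

\subsection{The clique-partition conjecture}

Partition \(V\) into cliques, and give each clique its own palette of \(m\)
colors as the list of all its vertices. Such a \emph{clique-partition
assignment} is admissible, and counting its color sets gives
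\[
 f'(G,m)\le w(G,m):=\min_{\mathcal Q}\prod_{Q\in\mathcal Q}\binom m{|Q|},
\]
where \(\mathcal Q\) runs over the clique partitions of \(G\). Equality was
conjectured for \(m=n\) in~\cite[Conjecture~1]{GMM}, and for all \(m\ge n\) by
Wu and Zhang~\cite[Conjecture~2.5]{WZ}. Yue~\cite{Yue} disproved both
statements using clique blow-ups of the five-cycle.

\subsection{The triangle-free conjecture}

In a triangle-free graph, a clique partition amounts to a matching \(M\). For
\(m\ge2\), the corresponding assignment has
\begin{equation}\label{eq:matching}
 \binom m2^{|M|}m^{n-2|M|}=m^n\theta^{|M|},
 \qquad\text{where }\theta=\frac{m-1}{2m}<1,
\end{equation}
color sets. Hence \(w(G,m)=m^n\theta^{\nu(G)}\). This case was singled out
in both of the earlier papers, first for \(m=n\) and then in general.

\begin{conjecture}[{\cite[Conjecture~2]{GMM}; \cite[Conjecture~2.6]{WZ}}]
\label{conj:trianglefree}
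If \(G\) is triangle-free and \(m\ge n\ge2\), then \(f'(G,m)=w(G,m)\).
\end{conjecture}

Wu and Zhang~\cite[Theorem~3.3]{WZ} verified it for forests. Yue proved it in
full and found all the minimizing assignments. Our purpose is to give a
simpler proof of that theorem, which we obtain under a weaker hypothesis
on~\(m\).

\begin{theorem}[Yue~{\cite[Theorem~1.6]{Yue}} for \(m\ge n\)]
\label{thm:trianglefree}
Suppose that \(G\) is triangle-free with \(n\ge2\) vertices and that
\(m\ge\min\{n,5\}\). Then
\[
 f'(G,m)=w(G,m)=\binom m2^{\nu(G)}m^{n-2\nu(G)} .
\]
Moreover, \(L\in\mathcal L_m(G)\) is a minimizer exactly when, for some maximum
matching \(M\), the two ends of each edge of \(M\) have the same list and every
other pair of vertices has disjoint lists. Finally,
\(f'(K_1,m)=w(K_1,m)=m\) for all \(m\ge1\).
\end{theorem}

Some lower bound on \(m\) is needed. If each vertex of \(C_5\) has its two
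incident edges as its list, then there is only one color set, whereas
\(w(C_5,2)=2\).

\subsection{Further results and related work}

The restriction to triangle-free graphs cannot be dropped. Let \(G_t\) consist
of five disjoint \(t\)-vertex cliques \(V_i\), \(i\in\mathbb Z/5\mathbb Z\),
together with all edges between \(V_i\) and \(V_{i+1}\) for each \(i\). We
include a condensed verification of Yue's counterexamples, which keeps the
strategy of the original one.

\begin{theorem}[Yue~{\cite[Theorem~1.3]{Yue}}]\label{thm:counterexamples}
We have
\(f(G_4)\le\binom{50}{20}<\binom{20}{8}^2\binom{20}{4}=w(G_4,20)\),
and \(f'(G_5,m)<w(G_5,m)\) whenever \(m\ge25\).
\end{theorem}

The only earlier proof of Theorem~\ref{thm:trianglefree} that we know is the
one in~\cite[Section~4]{Yue}. It colors all vertices independently and studies
the resulting random map. Long cycles of the map are controlled by the
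Dirichlet principle, and their interaction with repeated colors needs a
separate estimate. The matching number then enters through a decomposition
into extreme points of the fractional matching polytope, followed by
randomized rounding. That proof also gives an explicit remainder
term~\cite[Proposition~4.1]{Yue}. We do not reprove this remainder, nor the
results of~\cite{Yue} on the growth of \(f'\) for odd-cycle blow-ups and on
the equation \(f(G)=n^2\).

Two ideas below are borrowed. The first is to view colors as edges of a
multigraph, so that color sets have unicyclic components and each nonloop
cycle carries a factor of two. This is the starting point
of~\cite[Section~4.1]{Yue}, and it is the standard description of the bases of
a bicircular matroid; see~\cite{Matthews} and~\cite[Section~2]{GJ}. The second
is to build such a subgraph by walking from a vertex until a cycle closes.
This idea underlies the sampling algorithms of Kassel and Kenyon~\cite{KK}
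and of Guo and Jerrum~\cite[Section~4]{GJ}, both of which descend from
Wilson's algorithm~\cite{Wilson}. Our walk does not backtrack and erases
nothing, and we use it to average an inductive inequality.

\subsection{Proof overview and organization}

Choose a color at some vertex, move to the other vertex whose list contains
that color, choose a different color there, and continue until no new vertex
is reached. The chosen colors appear in no list outside the walk, so deleting
the visited vertices leaves a smaller instance of the same problem. If \(k\)
vertices are visited, they contain a path of order \(k\), and so the matching
number drops by at least \(\lfloor k/2\rfloor\). This drop pays for every walk
except those that close a cycle at their third vertex. Pairing the first three
vertices with their reversal shows that fewer than half of the walks reaching
a third vertex are of this kind, and the others make up the loss.

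Section~\ref{sec:preliminaries} describes the multigraph of colors.
Theorem~\ref{thm:trianglefree} is proved in Section~\ref{sec:trianglefree},
without appeal to any cited result. Section~\ref{sec:counterexamples}, which is
independent of the rest, proves Theorem~\ref{thm:counterexamples}.

\section{Preliminaries}\label{sec:preliminaries}

Let \(G\) be triangle-free and let \(L\in\mathcal L_m(G)\). Vertices with a
common color are pairwise adjacent, so no color lies in three lists. We regard
a color lying only in \(L(v)\) as a loop at \(v\), and a color lying in both
\(L(u)\) and \(L(v)\) as an edge joining \(u\) to \(v\). The colors thus form a
multigraph on \(V\) in which \(L(v)\) is the set of edges at \(v\). Loops and
pairs of parallel edges count as cycles.

\begin{lemma}[Unicyclic components; compare~{\cite[Section~4.1]{Yue}}]
\label{lem:unicyclic}
If \(S\) is a color set, then each component of the multigraph \((V,S)\)
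contains exactly one cycle.
\end{lemma}

\begin{proof}
A coloring with image \(S\) is a bijection \(V\to S\) that sends each vertex to
an incident edge. Each component therefore has as many edges as vertices, and
so consists of a spanning tree and one further edge.
\end{proof}

For \(U\subseteq V\), the restriction of \(L\) to \(U\) belongs to
\(\mathcal L_m(G[U])\). We denote its number of color sets by \(N(U)\). In
particular, \(N(V)=N_L\) and \(N(\varnothing)=1\).

\section{The triangle-free case}\label{sec:trianglefree}

We deduce Theorem~\ref{thm:trianglefree} from the following statement, in
which \(\theta\) is as in~\eqref{eq:matching}.

\begin{proposition}\label{prop:main}
Let \(G\) be a triangle-free graph on \(n\ge0\) vertices, let \(m\ge2\) satisfy
\(m\ge\min\{n,5\}\), and let \(L\in\mathcal L_m(G)\). Then
\[
 N_L\ge m^n\theta^{\nu(G)} .
\]
The inequality is strict if some two lists intersect without being equal.
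\end{proposition}

In the next two subsections, \(G\), \(m\), and \(L\) satisfy these hypotheses,
and \(n\ge1\).

\subsection{Color sets and lassos}

A \emph{lasso} is a sequence \(\omega=(v_1,c_1,\ldots,v_k,c_k)\) of \(k\ge1\)
distinct vertices and \(k\) distinct colors in which \(c_i\) joins \(v_i\) to
\(v_{i+1}\) for \(i<k\), and \(c_k\) joins \(v_k\) to one of
\(v_1,\ldots,v_k\). Put \(V(\omega)=\{v_1,\ldots,v_k\}\). Set
\(\eps=\eps(\omega)=1\) if \(c_k\) is a loop, and \(\eps=2\) otherwise.

\begin{lemma}\label{lem:recursion}
Summing over all lassos, we have
\[
 N_L\ge\frac1n\sum_\omega\frac{N(V\setminus V(\omega))}{\eps(\omega)} .
\]
\end{lemma}

\begin{proof}
Fix a vertex \(v\). Consider the pairs \((\omega,S')\) in which \(\omega\) is a
lasso starting at \(v\) and \(S'\) is a color set of \(G-V(\omega)\), and give
each pair weight \(1/\eps(\omega)\). No \(c_i\) lies in a list outside
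\(V(\omega)\). Hence coloring each \(v_i\) with \(c_i\) shows that
\(S=S'\cup\{c_1,\ldots,c_k\}\) is a color set of \(G\), and that this union is
disjoint.

Now fix \(S\). By Lemma~\ref{lem:unicyclic}, the component of \(v\) in
\((V,S)\) has a unique cycle. The lasso must follow the unique path from \(v\)
to this cycle and then go around the cycle once. If the cycle is a loop, there
is one such lasso, and it has \(\eps=1\). Otherwise there are two, one for each
direction, and both have \(\eps=2\). As \(S\) and \(\omega\) determine \(S'\),
the pairs that produce \(S\) have total weight at most one. Thus the total
weight of all pairs is at most \(N_L\). Averaging over \(v\) proves the lemma.
\end{proof}

\subsection{A random lasso}

Choose \(v_1\in V\) and then \(c_1\in L(v_1)\) uniformly at random. Whenever
\(c_i\) leads to an unvisited vertex, call that vertex \(v_{i+1}\) and choose
\(c_{i+1}\) uniformly from \(L(v_{i+1})\setminus\{c_i\}\). Otherwise stop. The
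only earlier color that lies in \(L(v_{i+1})\) is \(c_i\), so no color is
repeated. The possible outcomes are therefore exactly the lassos.

Put \(x=1-1/m=2\theta\). A lasso with \(k\) vertices occurs with probability
\begin{equation}\label{eq:probability}
 \PP(\omega)=\frac1{nm(m-1)^{k-1}}=\frac1{nm^kx^{k-1}} .
\end{equation}
The quantity that the induction will ask us to average is
\begin{equation}\label{eq:X}
 X(\omega)=\frac{x^{k-1}}{\eps\,\theta^{\lfloor k/2\rfloor}}
 =\frac{2^{\lfloor k/2\rfloor}\,x^{\lfloor(k-1)/2\rfloor}}{\eps}.
\end{equation}
Its first values are as follows.
\[
 \begin{array}{c|ccccc}
 k      & 1 & 2 & 3  & 4  & 5\\ \hline
 \eps=1 & 1 & 2 & 2x & 4x & 4x^2\\
 \eps=2 &   & 1 & x  & 2x & 2x^2
 \end{array}
\]

\begin{lemma}\label{lem:average}
We have \(\E X\ge1\), with strict inequality if some two lists intersect
without being equal.
\end{lemma}

\begin{proof}
If \(k\le2\), then \(X\ge1\). Call a lasso \emph{deficient} if \(k=3\) and
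\(\eps=2\); such a lasso has \(X=1-1/m\). Every other lasso with \(k\ge3\) has
\(X\ge1+1/m\). Indeed, \(k\le n\) gives \(m\ge\min\{k,5\}\). If
\(k\in\{3,4\}\), then \(m\ge3\) and \(X\ge2x\ge1+1/m\). If \(k\ge5\), then
\(m\ge5\) and
\[
 X\ge\tfrac12(2x)^{\lfloor(k-1)/2\rfloor}\ge2x^2\ge\tfrac{32}{25}>1+\tfrac1m .
\]

Next we bound the chance of a deficient lasso. Let \(u,v,z\) be distinct
vertices for which \(a=|L(u)\cap L(v)|\) and \(b=|L(v)\cap L(z)|\) are both
positive. Since \(G\) is triangle-free, \(u\) and \(z\) are nonadjacent. Hence
\(L(u)\cap L(z)=\varnothing\), and in particular \(a+b\le m\). The two events
\[
 (v_1,v_2,v_3)=(u,v,z)
 \qquad\text{and}\qquad
 (v_1,v_2,v_3)=(z,v,u)
\]
have the same probability, namely \(ab/(nm(m-1))\). In neither case can
\(c_3\) lead to \(v_1\), so the lasso is deficient exactly when \(c_3\) leads
back to \(v\). Of the \(m-1\) choices for \(c_3\), this happens for \(b-1\) in
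the first case and for \(a-1\) in the second. Conditional on the union of the
two events, the lasso is therefore deficient with probability
\[
 \frac{(a-1)+(b-1)}{2(m-1)}\le\frac{m-2}{2(m-1)}<\frac12 .
\]
These unions partition the event \(k\ge3\). Consequently, if
\(\PP(k\ge3)>0\), then
\[
 \E[X\mid k\ge3]>\frac12\Bigl(1-\frac1m\Bigr)+\frac12\Bigl(1+\frac1m\Bigr)=1 .
\]
Together with the bound for \(k\le2\), this gives \(\E X\ge1\).

Finally, suppose that \(L(u)\) and \(L(v)\) intersect and differ. As they have
the same size, there are colors \(c\in L(u)\cap L(v)\) and
\(d\in L(v)\setminus L(u)\). With positive probability the lasso begins with
\(u,c,v,d\). If \(d\) is a loop, this lasso has \(k=2\) and \(X=2\). If not,
then \(\PP(k\ge3)>0\). In both cases \(\E X>1\).
\end{proof}

\subsection{Induction and equality cases}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We use induction on \(n\); the case \(n=0\) is trivial. Let \(n\ge1\), put
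\(\nu=\nu(G)\), and let \(\omega\) be a lasso with \(k\) vertices. The path
\(v_1\cdots v_k\) in \(G\) contains a matching of size \(\lfloor k/2\rfloor\),
which can be added to any matching of \(G-V(\omega)\). Hence
\(\nu(G-V(\omega))\le\nu-\lfloor k/2\rfloor\). The hypotheses pass to
\(G-V(\omega)\), and \(\theta<1\), so the induction hypothesis gives
\[
 N(V\setminus V(\omega))\ge m^{n-k}\theta^{\nu-\lfloor k/2\rfloor}.
\]
By Lemma~\ref{lem:recursion}, \eqref{eq:probability}, and~\eqref{eq:X},
\[
 N_L\ge m^n\theta^\nu\sum_\omega\frac1{n\,\eps\,m^k\theta^{\lfloor k/2\rfloor}}
 =m^n\theta^\nu\sum_\omega\PP(\omega)X(\omega)
 =m^n\theta^\nu\,\E X .
\]
Both assertions now follow from Lemma~\ref{lem:average}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trianglefree}]
By~\eqref{eq:matching}, the assignment built from a maximum matching has
\(w(G,m)=m^n\theta^{\nu(G)}\) color sets. By Proposition~\ref{prop:main}, no
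assignment has fewer. This proves the formula and shows that the stated
assignments are minimizers.

Conversely, let \(L\) be a minimizer. By Proposition~\ref{prop:main}, any two
of its lists are equal or disjoint. No color lies in three lists, so the pairs
of vertices with equal lists form a matching \(M\) of \(G\). Then
\(N_L=m^n\theta^{|M|}\) by~\eqref{eq:matching}, which forces \(|M|=\nu(G)\).

For \(K_1\), the color sets are the \(m\) singletons of the only list.
\end{proof}

\section{Counterexamples}\label{sec:counterexamples}

As in~\cite[Section~3]{Yue}, we compare \(w(G_t,m)\) with the number of
\(5t\)-element subsets of a small stock of colors. The familiar coloring of a
cycle by circular intervals handles both parities of \(m\) at once.

\begin{proof}[Proof of Theorem~\ref{thm:counterexamples}]
Let \(m\ge5t\), and put \(q=\lceil5m/2\rceil\). Give the vertices of \(V_i\)
the \(m\) consecutive residues modulo \(q\) that start at
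\(\lfloor iq/5\rfloor\). The starting points for \(V_i\) and \(V_{i+2}\) are at
least \(\lfloor2q/5\rfloor\ge m\) apart in both directions. The assignment is
therefore admissible, and \(f'(G_t,m)\le\binom q{5t}\).

No clique of \(G_t\) has more than \(2t\) vertices, so
\((2t,2t,t,0,\ldots,0)\) majorizes the part sizes of every clique partition.
The function \(j\mapsto\log\binom mj\) is concave and vanishes at \(0\). Hence
the partition \(\{V_0\cup V_1,V_2\cup V_3,V_4\}\) is optimal, and
\(w(G_t,m)=\binom m{2t}^2\binom mt\). For \(t=4\) and \(m=20\), the claim
follows from \(f(G_4)=f'(G_4,20)\) and
\(\binom{50}{20}<5\cdot10^{13}<\binom{20}8^2\binom{20}4\).

Now let \(t=5\) and \(m\ge25\), and put \(y=m-23/5\). The
arithmetic--geometric mean inequality gives
\(25!\binom q{25}\le(q-12)^{25}\le(5y/2)^{25}\). On the other hand,
\((10!)^2\,5!\,w(G_5,m)=\prod_a(m-a)\), where \(a\) takes each of the values
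\(0,\ldots,4\) three times and each of \(5,\ldots,9\) twice. This product is at
least \(y^{25}\), because \(\log s\ge1-1/s\) yields
\[
 \sum_a\log\frac{m-a}y\ge\sum_a\frac{23/5-a}{m-a}
 \ge\frac{39}m-\frac{24}{m-9}>0 .
\]
Therefore
\[
 \frac{w(G_5,m)}{f'(G_5,m)}\ge\frac{25!}{(10!)^2\,5!}\Bigl(\frac25\Bigr)^{25}>1,
\]
since \(25!/((10!)^2\,5!)=9\,816\,086\,280\) and \((5/2)^{25}<9\cdot10^9\).
\end{proof}

\section*{Declaration of generative AI}
The proofs and the text of this paper were produced by a large language model.

\begin{thebibliography}{9}

\bibitem{DGM}
S.~Dantas, S.~Gravier, and F.~Maffray,
Extremal graphs for the list-coloring version of a theorem of Nordhaus and
Gaddum, \emph{Discrete Appl. Math.} 141 (2004), 93--101.

\bibitem{GMM}
S.~Gravier, F.~Maffray, and B.~Mohar,
On a list-coloring problem, \emph{Discrete Math.} 268 (2003), 303--308.

\bibitem{GJ}
H.~Guo and M.~Jerrum,
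Approximately counting bases of bicircular matroids,
\emph{Combin. Probab. Comput.} 30 (2021); arXiv:1808.09548.

\bibitem{KK}
A.~Kassel and R.~Kenyon,
Random curves on surfaces induced from the Laplacian determinant,
\emph{Ann. Probab.} 45 (2017), 932--964.

\bibitem{Matthews}
L.~R. Matthews,
Bicircular matroids, \emph{Quart. J. Math. Oxford Ser. (2)} 28 (1977).

\bibitem{Wilson}
D.~B. Wilson,
Generating random spanning trees more quickly than the cover time,
in \emph{Proc. 28th ACM Symposium on Theory of Computing}, 1996, 296--303.

\bibitem{WZ}
Wu and Zhang, \emph{Appl. Math. Lett.} (2006), as cited in~\cite{Yue}.

\bibitem{Yue}
J.~Yue,
Clique partitions and distinct color sets in list colorings,
arXiv:2611.07924, 2026.

\end{thebibliography}

\end{document}
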